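# Large Deviations and Fluctuation Theorem for Partially Hyperbolic Diffeomorphisms with One-Dimensional Center

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the full Level-1 and Level-3 Large Deviation Principles for the volume under every partially hyperbolic $C^1$ diffeomorphism with one-dimensional center that has a minimal strong foliation. Nothing is assumed about the center Lyapunov exponents. The result applies to a $C^1$-open and dense subset of the robustly transitive partially hyperbolic diffeomorphisms with one-dimensional center. For reversible maps it yields the global Fluctuation Theorem with respect to the volume. An example shows that, within this class, the Fluctuation Relation can nevertheless fail in every steady state. The proof uses Ruelle–Lanford functions and a rearrangement of orbit segments.

## 1 Introduction

The subject of this paper is the Large Deviation Principle (LDP) for the volume under diffeomorphisms that are not uniformly hyperbolic. For partially hyperbolic diffeomorphisms with one-dimensional center and a minimal strong foliation, we obtain:

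1. The LDP for empirical measures (**Level-3 LDP**) and for Birkhoff averages of all continuous observables (**Level-1 LDP**), with a variational formula for the pressure.
2. For reversible maps, the LDP for the entropy production on the whole real line (**Fluctuation Theorem**, FT), with the Gallavotti–Cohen symmetry (**Fluctuation Relation**, FR).
3. An example in which the FR holds for the volume and is false in every steady state.

The FT of Gallavotti and Cohen [GC95] rests on the *chaotic hypothesis*, which treats a chaotic system as if it were a transitive Anosov system. There the LDP is classical [Kif90, You90]. See [CJPS26] for the history and for the transient relation of Evans and Searles [ES94].

Cuneo, Jakšić, Pillet and Shirikyan [CJPS19] replaced the thermodynamic formalism by Ruelle–Lanford (RL) functions. They proved the LDP and the FT for measures on shift spaces under a selective decoupling condition, and asked whether their method works for other dynamical systems. We show that it does, in a setting where the chaotic hypothesis fails robustly.

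Beyond uniform hyperbolicity, the known results are mainly of three kinds.

- Young towers and transfer operators give LDPs near the mean [MN08, RY08], and a local FT for the Lorentz gas [DRZ18].
- For partially hyperbolic systems there are exponential upper bounds [Dol04, AP06, CYZ20].
- In dimension one, Chung, Rivera-Letelier and Takahasi [CRT19] proved the full LDP for topologically exact smooth interval maps with non-flat critical points. Their rate function is the lower semicontinuous envelope of "Lyapunov exponent minus entropy".

Theorem 2.1 below is a higher-dimensional counterpart of [CRT19]. We know of no earlier full LDP for the volume on an open set of transitive diffeomorphisms having hyperbolic periodic orbits of different indices.

There are two obstacles. First, specification fails for such maps [SVY16]: a segment that contracts the center cannot in general be followed, after a bounded delay, by one that expands it. Second, the logarithm of the volume of a Bowen ball is not an additive functional of the orbit, because it involves the running maximum of the center expansion.

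We therefore do not concatenate orbit segments. We cut them and *permute* the pieces, so that the expanding pieces of all the segments come first. The cuts are defined by lengths of center arcs rather than by derivatives, which lets us treat zero center exponents with only $C^1$ regularity.

Several ingredients are borrowed. The RL scheme with gaps of variable length is that of [CJPS19]. Minimal strong foliations are used to join segments with a prescribed center behavior in [CT21, DGS20, YZ20]. Regrouping pieces of trajectories by communicating classes is used for reducible Markov chains in [Dau25]. The main new step is Proposition 3.4.

Section 2 states the results. Section 3 contains the geometric constructions, and Sections 4 and 5 derive the LDP and the FT. The appendix treats the steady-state example.

## 2 Preliminaries and main results

### 2.1 Setup and notation

Let $M$ be a closed connected manifold and $f$ a $C^1$ diffeomorphism of $M$. Throughout, $f$ is *partially hyperbolic with one-dimensional center*. This means that there is a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into non-trivial bundles, with $\dim E^c=1$, and that for some smooth metric and some $\lambda<1$,
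$$\|Df|_{E^s_x}\|\le\lambda\min\big(1,\|Df|_{E^c_x}\|\big),\qquad \|(Df|_{E^u_x})^{-1}\|\le\lambda\min\big(1,\|Df|_{E^c_x}\|^{-1}\big).$$
We choose the metric so that the three bundles are almost orthogonal, and denote by $m$ the normalized volume. The results do not depend on this choice. We fix a bound $\Lambda\ge2$ for $\|Df^{\pm1}\|$.

The bundles $E^s,E^u$ integrate to the strong foliations $W^s,W^u$ [HPS77]. We write $W^s_\rho(x)$ for the ball of radius $\rho$ in the leaf of $x$, and $W^s_\rho(J)=\bigcup_{x\in J}W^s_\rho(x)$. The same notation is used for $W^u$. A *center arc* is a $C^1$ arc $J$ tangent to $E^c$, and $|J|$ is its length. By Peano's theorem, a complete center curve passes through every point. No unique integrability is needed.

Let $S_ng=\sum_{t<n}g\circ f^t$ and $\operatorname{osc}_rg=\sup_{d(x,y)\le r}|g(x)-g(y)|$. Set
$$\psi=\log\|Df|_{E^c}\|,\qquad \phi=\log|\det Df|_{E^u}|,\qquad \sigma=-\log|\det Df|.$$
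The phase space contraction rate $\sigma$ is the *entropy production observable*.

The space $\mathcal P(M)$ of probability measures carries the weak topology, and $\langle g,\nu\rangle=\int g\,d\nu$. The empirical measures are $\mu_n(x)=\frac1n\sum_{t<n}\delta_{f^tx}$. For an invariant $\nu$, let $h(\nu)$ be its entropy, let $\bar\psi=\lim_n S_n\psi/n$, and let
$$\chi(\nu)=\int(\phi+\bar\psi^+)\,d\nu$$
be the integrated sum of the positive Lyapunov exponents. Put $F(\nu)=\chi(\nu)-h(\nu)$ for invariant $\nu$, and $F(\nu)=+\infty$ otherwise. The function $F$ is convex, and it is non-negative by Ruelle's inequality. We denote by $\underline F$ its lower semicontinuous envelope.

### 2.2 Assumptions

We use the following conditions.

**(Ms)** The only non-empty compact invariant set that is a union of leaves of $W^s$ is $M$.

**(Mu)** The same holds for $W^u$.

Each condition holds if the corresponding foliation is minimal, that is, if all its leaves are dense.

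We call $f$ *reversible* if $\iota\circ f\circ\iota=f^{-1}$ for some $C^1$ involution $\iota$. If in addition $\dim E^s=\dim E^u$, then $\iota$ exchanges the strong foliations, and the two conditions are equivalent.

### 2.3 Main results

**Theorem 2.1 (Level-3 LDP).** *Assume (Ms) or (Mu).*

1. *For every $g\in C(M)$,*
$$Q(g):=\lim_{n\to\infty}\frac1n\log\int e^{S_ng}\,dm=\sup_{\nu\ \mathrm{invariant}}\big(\langle g,\nu\rangle+h(\nu)-\chi(\nu)\big).$$
2. *There is a lower semicontinuous function $\mathbb I:\mathcal P(M)\to[0,\infty]$ such that, for all open $O$ and closed $\Gamma$,*
$$\liminf_{n\to\infty}\frac1n\log m(\mu_n\in O)\ge-\inf_O\mathbb I,\qquad \limsup_{n\to\infty}\frac1n\log m(\mu_n\in \Gamma)\le-\inf_\Gamma\mathbb I.$$
*Moreover $\mathbb I\ge\underline F$, and $\mathbb I(\nu)=\chi(\nu)-h(\nu)$ for every ergodic $\nu$.*
3. *If both (Ms) and (Mu) hold, then $\mathbb I=\underline F$. In particular, $\mathbb I$ is convex.*

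The map sending a point to its orbit is continuous, so this is a process-level LDP. By contraction, the averages $S_ng/n$ satisfy the LDP for every $g\in C(M,\mathbb R^d)$.

A diffeomorphism is *robustly transitive* if all its small $C^1$ perturbations are transitive. Among robustly transitive partially hyperbolic diffeomorphisms with one-dimensional center, those with at least one minimal strong foliation contain a $C^1$-open and dense set. This is proved in [BDU02] in dimension three and in [HHU07] in any dimension. Hence:

**Corollary 2.2.** *Parts 1 and 2 of Theorem 2.1 hold on a $C^1$-open and dense subset of the robustly transitive partially hyperbolic diffeomorphisms with one-dimensional center.*

**Theorem 2.3 (LDP for entropy production).** *Assume (Ms) or (Mu). Under $m$, the sequence $S_n\sigma/n$ satisfies the LDP on $\mathbb R$ with the good rate function*
$$I(s)=\inf\{\mathbb I(\nu):\langle\sigma,\nu\rangle=s\},$$
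*which is convex if both conditions hold. If $f$ is reversible, then*
$$\mathbb I(\iota_*\nu)=\mathbb I(\nu)+\langle\sigma,\nu\rangle,\qquad I(-s)=I(s)+s\qquad(\nu\in\mathcal P(M),\ s\in\mathbb R),\tag{2.1}$$
*and the entropic pressure $e(\alpha)=Q(-\alpha\sigma)$ satisfies $e(\alpha)=e(1-\alpha)$ for all $\alpha\in\mathbb R$.*

A *steady state* is a limit point of the averages $\frac1T\sum_{t<T}f^t_*m$. For transitive Anosov maps of class $C^2$, the volume and the steady state have the same rate function. The expectation that transient and steady-state fluctuations agree more generally is called the principle of regular entropic fluctuations in [JPR11]. It fails in our class.

**Theorem 2.4 (Failure of the steady-state FR).** *There is a reversible $C^\infty$ partially hyperbolic diffeomorphism of $\mathbb T^3$, with one-dimensional center and satisfying (Ms) and (Mu), such that every steady state $\mu$ obeys*
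$$\mu\big(S_n\sigma\le-20n+\log4\big)\ge e^{-6n}\qquad(n\ge1).\tag{2.2}$$
*Thus there is no steady state under which $S_n\sigma/n$ satisfies the LDP with a rate function obeying $I(-s)=I(s)+s$.*

The second statement follows from the first. The FR would force $I\ge19$ on $(-\infty,-19]$, which contradicts (2.2).

**Remark 2.5.** We do not know whether transitivity alone implies the LDP, nor whether $\mathbb I$ is convex when only one of (Ms), (Mu) holds.

### 2.4 Examples

**Example 2.6. Robustly transitive maps.** Corollary 2.2 applies to the standard non-hyperbolic open sets. These include Mañé's derived-from-Anosov maps [Man78], and the examples of Bonatti and Díaz [BD96] near time-one maps of transitive Anosov flows.

**Example 2.7. Circle extensions.** Let $f(x,\theta)=(Ax,g_x\theta)$, where $A$ is a transitive Anosov diffeomorphism and the $g_x$ are circle diffeomorphisms dominated by $A$. Then $f$ is partially hyperbolic, and its strong leaves are graphs over those of $A$. Suppose that the return map is minimal on the fiber over some periodic point $p$.

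Then (Ms) and (Mu) both hold. Indeed, a non-empty compact invariant union of unstable leaves projects onto the whole base, so it meets the fiber over $p$. By invariance it contains that fiber. It therefore contains all fibers over the unstable manifolds of the orbit of $p$, which are dense. The stable case is the same.

## 3 General constructions

We write $d_n(x,y)=\max_{0\le t\le n}d(f^tx,f^ty)$ and $B_n(x,r)=\{y:d_n(x,y)\le r\}$. A set is *$(n,r)$-separated* if $d_n>r$ on its pairs of distinct points.

### 3.1 Volume of Bowen balls

Define
$$V_n(x)=S_n\phi(x)+\max_{0\le t\le n}S_t\psi(x).$$

**Lemma 3.1.** *For every $\varepsilon>0$ and all sufficiently small $r>0$, there is $C$ such that*
$$C^{-1}e^{-\varepsilon n}\le m(B_n(x,r))\,e^{V_n(x)}\le Ce^{\varepsilon n}\qquad(x\in M,\ n\ge1).$$

**Proof.** Work in exponential charts along the orbit $x_t=f^tx$. Using a cut-off, extend the local expressions of $f$ to $C^1$ maps $f_t:T_{x_t}M\to T_{x_{t+1}}M$ with $\|Df_t-Df(x_t)\|\le\kappa$ everywhere. Here $\kappa$ is as small as we wish if $r$ is small. For $v_0\in T_xM$, put $v_{t+1}=f_t(v_t)$. The Bowen ball corresponds to $\{\max_{t\le n}|v_t|\le r\}$.

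Let $t_*$ maximize $S_t\psi(x)$, and let $\pi^s,\pi^c,\pi^u$ be the projections of the splitting. Set
$$\Phi(v_0)=(\pi^sv_0,\ \pi^cv_{t_*},\ \pi^uv_n).$$

Fix $v_0$ and consider the linear maps $A_t=Df_t(v_t)$. Transport $E^u_{x_0}$ and $E^c_{x_0}\oplus E^u_{x_0}$ forward by the $A_t$, obtaining spaces $\tilde E^u_t$ and $\tilde E^{cu}_t$. Transport $E^s_{x_n}$ and $E^s_{x_n}\oplus E^c_{x_n}$ backward, obtaining $\tilde E^s_t$ and $\tilde E^{cs}_t$. Put $\tilde E^c_t=\tilde E^{cs}_t\cap\tilde E^{cu}_t$.

By invariance of the cones of a dominated splitting, these spaces are uniformly close to the unperturbed ones when $\kappa$ is small. So, given $\eta>0$, we may assume the following: $A_t$ contracts $\tilde E^s_t$ and expands $\tilde E^u_t$, and its logarithmic Jacobians on $\tilde E^c_t$ and $\tilde E^u_t$ are within $\eta$ of $\psi(x_t)$ and $\phi(x_t)$.

Decompose a solution of $w_{t+1}=A_tw_t$ as $w^s_t+w^c_t+w^u_t$. By construction,
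$$D\Phi\,w_0=(\pi^sw^s_0,\ \pi^cw_{t_*},\ \pi^uw^u_n).$$
In the variables $(w^s_0,w^c_{t_*},w^u_n)$ this map is block triangular, with almost isometric diagonal blocks. Its other blocks are bounded, because $|w^s_t|\le|w^s_0|$ and $|w^u_t|\le|w^u_n|$. The choice of $t_*$ gives $|w^c_t|\le e^{\eta n}|w^c_{t_*}|$ for all $t\le n$. Hence
$$\big|\log|\det D\Phi|-V_n(x)\big|\le2\eta n+C,\qquad \max_{t\le n}|w_t|\le Ce^{\eta n}|D\Phi\,w_0|.$$

In particular $(D\Phi)^{-1}$ is bounded, so $\Phi$ is a global diffeomorphism by Hadamard's theorem. Integrating the second estimate along segments from $\Phi(0)=0$ gives
$$C^{-1}|\Phi(v_0)|\le\max_{t\le n}|v_t|\le Ce^{\eta n}|\Phi(v_0)|.$$
The image of the Bowen ball under $\Phi$ thus lies between the balls of radii $C^{-1}re^{-\eta n}$ and $Cr$. Change variables and take $\eta$ small. ∎

We shall compare $V_n$ with the Birkhoff sums of the continuous functions
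$$u_p=\phi+\tfrac1p(S_p\psi)^+,\qquad p\ge1.$$
The sum $S_t\psi$ differs from $\frac1pS_t(S_p\psi)$ by at most $p\|\psi\|$. This fact and the conditional Jensen inequality give, respectively,
$$V_N\le S_Nu_p+p\|\psi\|,\qquad \chi(\nu)\le\langle u_p,\nu\rangle\quad\text{for invariant }\nu.\tag{3.1}$$

### 3.2 Gluing of blocks

**Lemma 3.2.** *For all small $\rho>0$, the following holds. If $J$ is a center arc of length $2\rho$ with midpoint $x$, and $d(x,y)\le\rho/2$, then $W^u_\rho(y)$ meets $W^s_\rho(J)$. The same holds with $s$ and $u$ exchanged.*

**Proof.** In the exponential chart at $x$, the arc $J$ and the local strong leaves are graphs of small slope over the corresponding subspaces. The leaves depend continuously on their base points. Parametrize the relevant parts of $W^s_\rho(J)$ and $W^u_\rho(y)$ by continuous maps $\xi(s,c)$ and $\zeta(u)$, with $|s|,|c|,|u|\le0.9\rho$. Then $\xi(s,c)-\zeta(u)$ differs from $(s,c,-u)$ by at most $0.8\rho$. Brouwer's theorem gives a zero of $\xi-\zeta$. ∎

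We also use a consequence of the backward contraction of unstable leaves:
$$y_{t+1}\in W^u_\delta(fy_t)\ \ (0\le t<N)\quad\Longrightarrow\quad f^{t-N}y_N\in W^u_{\delta/(1-\lambda)}(y_t)\ \ (0\le t\le N).\tag{3.2}$$
A symmetric statement holds for backward sequences with jumps along $W^s$.

Fix a small $\delta>0$, and let $0<\rho\le\delta$. An orbit segment $(x_t)_{a\le t\le b}$ has *length* $b-a$. It is an *unstable block of size $\rho$* if there is a center arc $J\ni x_b$ with
$$|J|=\rho,\qquad |f^{-i}J|\le2\delta\quad(0\le i\le b-a).$$
*Stable blocks* are defined in the same way, using an arc through $x_a$ and its forward images.

The next lemma is the analogue of selective decoupling.

**Lemma 3.3.** *Assume (Ms). There are integers $\tau(\rho)$ with the following property. Given a point $y$ and a finite list of unstable blocks of sizes $\rho_i$, there is an orbit such that:*

- *it follows the blocks in the given order, within distance $4\delta/(1-\lambda)$;*
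- *the $i$-th block is succeeded by a gap of at most $\tau(\rho_i)$ steps;*
- *at the end of the last gap, it lies in $W^s_{\delta/(1-\lambda)}(y)$.*

*Under (Mu), the time-reversed statement holds for stable blocks.*

**Proof.** The closure of $\bigcup_{j\ge1}f^{-j}W^s_{\rho/2}(y)$ contains the entire stable leaf of every point of the $\alpha$-limit set of $y$. By (Ms), it equals $M$. By compactness and continuity of the local leaves, there is $\tau(\rho)$ such that the union over $1\le j\le\tau(\rho)$ is $\rho/4$-dense for every $y$. Lemma 3.2, applied with $\rho/2$, then shows that for every $y$ and every center arc $J$ of length $\rho$,
$$f^{-j}W^s_\rho(y)\cap W^u_\rho(J)\ne\emptyset\quad\text{for some }1\le j\le\tau(\rho).$$

Apply this to $y$ and the arc of the last block. The backward orbit of a point of the intersection follows that block within $3\delta$. From the point reached at the start of the block, repeat the argument with the preceding block, and so on. This produces a backward sequence whose jumps lie along $W^s$ and have size at most $\delta$. The symmetric form of (3.2) turns it into the required orbit. ∎

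### 3.3 Construction of a map $\Psi_{n,N}$

**Proposition 3.4.** *Assume (Ms). Let $0<\varepsilon<1$, and let $r>0$ be small, with $\operatorname{osc}_r\phi\le\varepsilon$ and $\operatorname{osc}_r\psi\le\varepsilon$. There is a finite set of types such that, for every large $n$, each point of $M$ can be assigned a type with the following property.*

*Let $N$ be large enough (depending on $n$), and let $k=\lfloor N/((1+2\varepsilon)n)\rfloor$. Then there is a map $\Psi=\Psi_{n,N}$ into $M$, defined on the tuples $\mathbf x=(x^1,\dots,x^k)$ of points of a common type, such that:*

1. *For every continuous $g$,*
$$\Big|S_Ng(\Psi\mathbf x)-\sum_jS_ng(x^j)\Big|\le N\big(\operatorname{osc}_rg+3\varepsilon\|g\|\big).$$
2. *With a constant $C$ depending only on $f$,*
$$S_Nu_{n^2}(\Psi\mathbf x)\le\sum_jV_n(x^j)+C\varepsilon N.$$
3. *The tuples fall into at most $e^{\varepsilon N}$ classes. If $\mathbf x,\mathbf y$ belong to one class and $d_N(\Psi\mathbf x,\Psi\mathbf y)\le r/2$, then $d_n(x^j,y^j)\le r$ for all $j$.*

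*If (Mu) also holds, then $\Psi$ can be defined on all of $M^k$ with the same properties.*

**Proof.** We choose the constants in the following order. None of them depends on $n$.

- Let $\delta=(1-\lambda)r/20$.
- Let $L$ be an integer, large in terms of $\varepsilon$ and $\tau(\delta)$, and let $\rho=\Lambda^{-L}\delta$.
- Let $\theta\in(0,1/10]$ be such that $\Lambda^{-\ell}\le\theta$ implies $\lambda^\ell\le1/10$.
- Partition $M$ into $K$ *cells* of diameter at most $\rho/10$.

In Steps 1–3 we fix a point $x$, write $x_t=f^tx$, and identify subintervals of $[0,n]$ with segments of its orbit.

*Step 1: Anchors.* Let $\gamma:\mathbb R\to M$ be a center curve of unit speed with $\gamma(0)=x$. For each sign $\pm$ and each $t\in[0,n]$, let $I^\pm_t$ be the arc of the form $\gamma(\pm[0,\beta])$ for which $|f^tI_t^\pm|=\delta$. The arcs of a given sign are nested.

Given $t$, choose $t^\pm\in[t,n]$ so that $I^\pm_{t^\pm}$ is the shortest of $I^\pm_t,\dots,I^\pm_n$. Then
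$$|f^iI^\pm_{t^\pm}|\le\delta\quad(t\le i\le n),$$
with equality for $i=t^\pm$. In particular, $[t,t^\pm]$ is an unstable block of size $\delta$.

Call $t$ an *anchor* if $t^+\le t+L$ and $t^-\le t+L$. In that case both arcs $f^tI^\pm_{t^\pm}$ have length at least $\rho$. So the subarc $J_t$ of $f^t\gamma$ with length $2\rho$ and midpoint $x_t$ satisfies
$$|f^iJ_t|\le2\delta\qquad(0\le i\le n-t).\tag{3.3}$$
Since $|f^iJ_t|\ge2\rho\,e^{S_i\psi(x_t)-\varepsilon i}$, it follows that
$$S_i\psi(x_t)\le\varepsilon i+\log(\delta/\rho)\qquad(0\le i\le n-t).\tag{3.4}$$

If $t$ is not an anchor, then an unstable block of size $\delta$ and length greater than $L$ starts at $t$. We call such a block *long*. The time $n$ is an anchor. Hence every $t$ is joined to some anchor $a(t)\ge t$ by a chain of long blocks, possibly empty.

*Step 2: Edges.* We define anchors $t_0<t_1<\dots<t_q$. Put $t_0=a(0)$, and call $[0,t_0]$ the *initial segment*. Suppose that $t_i$ is defined, and let $J=J_{t_i}$.

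- If $|f^{n-t_i}J|\ge\theta\rho$, stop with $q=i$, and call $[t_i,n]$ the *terminal segment*.
- Otherwise, let $t'$ be the least time such that $|f^{t-t_i}J|<\theta\rho$ for all $t\in[t',n]$. Put $t_{i+1}=a(t')$, and call $[t_i,t_{i+1}]$ an *edge*.

By (3.3) and the minimality of $t'$, the segments $[t_i,t']$ and the terminal segment are unstable blocks of size $\rho'=\theta\rho/\Lambda$. We call these blocks *small*. Thus every edge consists of one small block followed by a chain of long blocks.

Edges have the following gluing property, which does not use minimality.

> (∗) Consider a finite list of edges, possibly taken from different orbits, in which each edge ends in the cell where the next one starts. Then some orbit follows the whole list, without gaps, within distance $4\delta/(1-\lambda)$.

To prove (∗), consider an edge of length $\ell$ with initial arc $J$, and let $y\in W^s_\rho(J)$. By (3.3), the orbit of $y$ follows the edge within $3\delta$. Since $|f^\ell J|<\theta\rho$, we have $\Lambda^{-\ell}\le\theta$, and so $\lambda^\ell\le1/10$. Therefore $f^\ell y$ is within $\rho/5$ of the end of the edge, and within $\rho/2$ of the start of the next edge. By Lemma 3.2, $W^u_\rho(f^\ell y)$ meets $W^s_\rho(J')$, where $J'$ is the initial arc of the next edge. Iterate, and apply (3.2).

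*Step 3: Loops and types.* Let $c_1$ be the cell of $x_{t_0}$, and let $t_i$ be the last of the times $t_0,\dots,t_q$ at which the orbit lies in $c_1$. We call $[t_0,t_i]$ the first *loop*; it may be empty. If $i<q$, we call the edge $[t_i,t_{i+1}]$ the first *bridge*, and we repeat the procedure from $t_{i+1}$.

This produces distinct cells $c_1,\dots,c_w$, with $w\le K$. The $i$-th loop starts and ends in $c_i$, and the $i$-th bridge leads from $c_i$ to $c_{i+1}$. The *type* of $x$ is $(c_1,\dots,c_w)$.

The interval $[0,n]$ is now the union of the initial segment, the loops, the bridges and the terminal segment. We call these its *parts*. The parts other than loops consist altogether of at most $n/L$ long blocks and at most $K$ small blocks.

*Step 4: Definition of $\Psi$.* Let $x^1,\dots,x^k$ have a common type. Form the following list:

- the first loops of $x^1,\dots,x^k$, then the first bridge of $x^1$;
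- the second loops of $x^1,\dots,x^k$, then the second bridge of $x^1$;
- and so on.

By (∗), there is a point $y$ whose orbit follows this list. If the list is empty, take any $y$.

Form a second list from the blocks that make up the non-loop parts of $x^1$, in their natural order, then those of $x^2$, and so on. Apply Lemma 3.3 to this list and to $y$. Let $\Psi\mathbf x=z$ be the initial point of the resulting orbit.

The orbit of $z$ follows the second list and then the first, within distance $5\delta/(1-\lambda)=r/4$. It therefore follows every part of every $x^j$. The bridges of $x^1$ are followed a second time, as connectors, and their total length is at most $n$.

If (Mu) also holds, we obtain $y$ differently. By (3.3), each loop is a stable block of size $\rho$. The second half of Lemma 3.3 then joins the loops of arbitrary points $x^1,\dots,x^k$. Neither connectors nor a common type are needed.

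In both cases, let $\tau_1$ bound the gaps attached to small blocks and loops. It does not depend on $n$. The total length of the gaps is at most
$$k\big(\tau(\delta)n/L+2K\tau_1\big)\le\varepsilon kn,$$
provided that $L$, and then $n$, are large. The construction thus takes at most $(1+\varepsilon)kn+n\le N$ steps when $N$ is large. Moreover, $N-kn\le3\varepsilon N$.

*Step 5: Verification.* Exactly $kn$ of the times $0\le t<N$ are matched with points $f^ix^j$, $0\le i<n$. Gaps, connectors and the remaining final times are unmatched. Part 1 follows.

For Part 3, let the class of $\mathbf x$ record the endpoints and kinds of the blocks and loops of each $x^j$, together with the lengths of the gaps. Each $x^j$ has at most $n/L+2K$ blocks and loops. The number of possible records for one $j$ is therefore at most
$$\exp\Big(Cn\,\frac{\log L+\log\tau(\delta)}L+o(n)\Big)\le e^{\varepsilon n}$$
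when $L$, and then $n$, are large. The class determines a time at which the orbit of $\Psi\mathbf x$ is within $r/4$ of $f^ix^j$, for each $j$ and each $0\le i\le n$. The triangle inequality gives Part 3.

For Part 2, put $p=n^2$. Let $b_t=\psi(f^ix^j)$ if the time $t$ is matched with $f^ix^j$, and let $b_t=0$ for all other $t\ge0$. For large $N$,
$$\sum_{t<N+p}|\psi(f^tz)-b_t|\le C\varepsilon N.\tag{3.5}$$

Each part $P$ of each $x^j$ occupies an interval of the time axis of $z$, if we include its internal gaps. These intervals are disjoint. Let $\Sigma_P$ be the sum of $b_t$ over the interval of $P$. A window of $p$ consecutive times cuts at most two of these intervals, and the sum of $|b_t|$ over each of them is at most $n\|\psi\|$. Each non-empty interval is contained in at most $p$ windows. Hence
$$\frac1p\sum_{t<N}(b_t+\dots+b_{t+p-1})^+\le\sum_P\Sigma_P^++\frac{2\|\psi\|N}{n}.\tag{3.6}$$

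The initial segment of $x^j$ contributes at most $\max_{t\le n}S_t\psi(x^j)$ to $\sum_P\Sigma_P^+$. The other parts of $x^j$, of which there are at most $2K$, all start at anchors. By (3.4), they contribute at most $\varepsilon n+2K\log(\delta/\rho)\le2\varepsilon n$ in total, for large $n$. Combining this with (3.5), (3.6) and Part 1 for $g=\phi$ proves Part 2. ∎

## 4 Level-3 LDP

We prove Theorem 2.1 under (Ms) in Sections 4.1 and 4.2. Section 4.3 reduces the case (Mu) to this one.

### 4.1 The Ruelle–Lanford function

For open $G\subset\mathcal P(M)$, let $\underline s(G)$ and $\overline s(G)$ be the lower and upper limits of $\frac1n\log m(\mu_n\in G)$. A neighborhood basis at $\nu$ is given by the sets
$$G(\nu,g,a)=\{\nu':|\langle g,\nu'\rangle-\langle g,\nu\rangle|<a\},\qquad g\in C(M,\mathbb R^d),\ d\ge1,\ a>0.$$

We use the following standard criterion; see [DZ98, Theorem 4.1.11] or [CJPS19, Section 3.2]. Suppose that $\inf_G\underline s(G)=\inf_G\overline s(G)$ at every $\nu$, where $G$ runs over the neighborhoods of $\nu$. Denote the common value by $-\mathbb I(\nu)$. Then $\mathbb I$ is lower semicontinuous and, since $\mathcal P(M)$ is compact, the LDP holds with rate function $\mathbb I$.

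**Proposition 4.1.** *Assume (Ms). Then the criterion holds. If (Mu) also holds, then $\mathbb I$ is convex.*

**Proof.** Let $G=G(\nu,g,a)$ and $G'=G(\nu,g,a/2)$. Choose $\varepsilon$ small, and then $r$ so small that:

- Proposition 3.4 applies;
- Lemma 3.1 applies at the radii $r$ and $r/4$;
- $2\operatorname{osc}_rg+6\varepsilon\|g\|<a/2$.

For large $n$, take a maximal $(n,r)$-separated subset of $\{\mu_n\in G'\}$. The balls $B_n(y,r)$ centered at its points cover $\{\mu_n\in G'\}$. The number of types does not depend on $n$. By Lemma 3.1, the points of some single type therefore form a set $Y$ with
$$\sum_{y\in Y}e^{-V_n(y)}\ge e^{-2\varepsilon n}\,m(\mu_n\in G').\tag{4.1}$$

Give $\mathbf x\in Y^k$ the weight $\prod_je^{-V_n(x^j)}$. Some class $\mathcal C$ carries at least a fraction $e^{-\varepsilon N}$ of the total weight. By Part 3 of Proposition 3.4, the balls $B_N(\Psi\mathbf x,r/4)$, $\mathbf x\in\mathcal C$, are disjoint. By Part 1, they are contained in $\{\mu_N\in G\}$. Lemma 3.1, (3.1) and Part 2 now give, for large $N$,
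$$m(\mu_N\in G)\ge e^{-C\varepsilon N}\Big(\sum_{y\in Y}e^{-V_n(y)}\Big)^k\ge e^{-(C+2)\varepsilon N}\,m(\mu_n\in G')^k.$$

Since $k\le N/n$, we get $\underline s(G)\ge\frac1n\log m(\mu_n\in G')-(C+2)\varepsilon$ for all large $n$. Taking the upper limit in $n$ and letting $\varepsilon\to0$ gives $\underline s(G)\ge\overline s(G')$. This proves the criterion.

Now assume also (Mu), and let $\nu=\frac12(\nu_1+\nu_2)$. Choose sets $Y_1,Y_2$ as in (4.1) for $G_i=G(\nu_i,g,a/4)$. Since no common type is required, we can repeat the argument with $Y_1^{\lfloor k/2\rfloor}\times Y_2^{\lceil k/2\rceil}$ in place of $Y^k$. This gives
$$\underline s(G)\ge\tfrac12\underline s(G_1)+\tfrac12\underline s(G_2)\ge-\tfrac12\mathbb I(\nu_1)-\tfrac12\mathbb I(\nu_2).$$
So $\mathbb I$ is midpoint convex. Being lower semicontinuous, it is convex. ∎

By Varadhan's lemma, the limit $Q(g)$ exists and
$$Q(g)=\sup_\nu\big(\langle g,\nu\rangle-\mathbb I(\nu)\big).\tag{4.2}$$

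### 4.2 Identification of the pressure and the rate function

Write $F^*(g)=\sup_\nu(\langle g,\nu\rangle-F(\nu))$.

**Proposition 4.2.** *Assume (Ms). Then $Q(g)\le F^*(g)$ for all $g\in C(M)$.*

**Proof.** Take $\varepsilon$ and $r$ small, with $\operatorname{osc}_rg\le\varepsilon$. As in (4.1), for large $n$ there is an $(n,r)$-separated set $Y$ of points of a single type with
$$\sum_{y\in Y}e^{S_ng(y)-V_n(y)}\ge e^{-3\varepsilon n}\int e^{S_ng}\,dm.$$
Apply $\Psi$ to the heaviest class in $Y^k$ for these weights. By Proposition 3.4, we obtain an $(N,r/2)$-separated set $Z$ with
$$\sum_{z\in Z}e^{S_N(g-u_{n^2})(z)}\ge e^{-C_g\varepsilon N}\Big(\int e^{S_ng}\,dm\Big)^k,$$
where $C_g$ depends only on $f$ and $g$.

As $N\to\infty$, the exponential growth rate of the left-hand side is at most the topological pressure of $g-u_{n^2}$. By the variational principle [Wal82, Theorem 9.10] and (3.1), this pressure is
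$$\sup_{\nu\ \mathrm{invariant}}\big(h(\nu)+\langle g-u_{n^2},\nu\rangle\big)\le F^*(g).$$
Therefore
$$\frac1{(1+2\varepsilon)n}\log\int e^{S_ng}\,dm\le F^*(g)+C_g\varepsilon.$$
Let $n\to\infty$, and then $\varepsilon\to0$. ∎

**Proposition 4.3.** *Assume (Ms). Then $\mathbb I(\nu)\le F(\nu)$ for every ergodic $\nu$.*

**Proof.** Let $G=G(\nu,g,a)$ and $\varepsilon>0$. By Birkhoff's theorem, $V_n/n\to\chi(\nu)$ holds $\nu$-almost everywhere. Hence, for large $n$, the set
$$A_n=\{\mu_n\in G(\nu,g,a/2),\ V_n\le n(\chi(\nu)+\varepsilon)\}$$
has $\nu$-measure at least $1/2$.

Katok's entropy formula [Kat80] says that for small $r$ and large $n$, at least $e^{n(h(\nu)-\varepsilon)}$ balls $B_n(\cdot,r)$ are needed to cover such a set. So $A_n$ contains an $(n,r)$-separated set with at least this many points. If $r$ is small, the Bowen balls of radius $r/2$ around these points are disjoint and lie in $\{\mu_n\in G\}$. Lemma 3.1 gives $\underline s(G)\ge h(\nu)-\chi(\nu)-3\varepsilon$. ∎

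**Proof of Theorem 2.1 under (Ms).** By the ergodic decomposition, the supremum defining $F^*(g)$ can be restricted to ergodic measures. Thus (4.2) and Proposition 4.3 give $Q\ge F^*$. Together with Proposition 4.2, this proves Part 1.

The LDP is Proposition 4.1. By (4.2) and Part 1, the functions $\mathbb I$ and $F$ have the same Fenchel–Legendre transform. Since $F$ is convex, the Fenchel–Moreau theorem gives
$$\mathbb I\ge\mathbb I^{**}=F^{**}=\underline F,$$
with equality when $\mathbb I$ is convex. This proves the inequality in Part 2, and also Part 3.

It remains to evaluate $\mathbb I$ on ergodic measures. Partially hyperbolic diffeomorphisms with one-dimensional center are entropy-expansive [DFPV12], so $h$ is upper semicontinuous. The function
$$F_0(\nu)=\langle\phi,\nu\rangle+\langle\psi,\nu\rangle^+-h(\nu)$$
is therefore lower semicontinuous on the invariant measures. It satisfies $F_0\le F$, with equality on ergodic measures. For ergodic $\nu$ we conclude that
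$$F(\nu)=F_0(\nu)\le\underline F(\nu)\le\mathbb I(\nu)\le F(\nu).\qquad∎$$

### 4.3 Time reversal

Let $\mu_n^-(y)=\frac1n\sum_{t=1}^n\delta_{f^{-t}y}$, so that $\mu_n(x)=\mu_n^-(f^nx)$. The change of variables $y=f^nx$ gives
$$m(\mu_n\in G)=\int\mathbf 1_G(\mu_n^-)\,e^{n\langle\sigma,\mu_n^-\rangle}\,dm.$$
Now $\mu_n^-(y)$ is the empirical measure of $f^{-1}$ at the point $f^{-1}y$, and $f^{-1}$ distorts $m$ by a bounded factor. The function $\langle\sigma,\cdot\rangle$ is continuous and bounded. Hence the LDP holds for $f$ if and only if it holds for $f^{-1}$, and then
$$\mathbb I_f=\mathbb I_{f^{-1}}-\langle\sigma,\cdot\rangle,\qquad Q_f(g)=Q_{f^{-1}}(g+\sigma).\tag{4.3}$$

The Lyapunov exponents of an invariant $\nu$ sum to $-\langle\sigma,\nu\rangle$ on average, so also $F_f=F_{f^{-1}}-\langle\sigma,\cdot\rangle$. If $f$ satisfies (Mu), then $f^{-1}$ satisfies (Ms). Theorem 2.1 for $f$ thus follows from Theorem 2.1 for $f^{-1}$. ∎

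## 5 LDP for entropy production

**Proof of Theorem 2.3.** Since $S_n\sigma/n=\langle\sigma,\mu_n\rangle$, the LDP follows from Theorem 2.1 by contraction. The function $I$ is convex whenever $\mathbb I$ is.

Suppose that $f$ is reversible. The involution $\iota$ conjugates $f$ to $f^{-1}$ and distorts $m$ by a bounded factor. Hence $\mathbb I_{f^{-1}}(\nu)=\mathbb I_f(\iota_*\nu)$, and (4.3) gives the first identity in (2.1).

Applying that identity twice shows that $\langle\sigma,\iota_*\nu\rangle=-\langle\sigma,\nu\rangle$ whenever $\mathbb I(\nu)<\infty$. Taking the infimum over $\{\langle\sigma,\nu\rangle=s\}$ gives $I(-s)=I(s)+s$. Finally,
$$e(\alpha)=\sup_s\big(\alpha s-I(-s)\big)=\sup_s\big((\alpha-1)s-I(s)\big)=e(1-\alpha).\qquad∎$$

## A Appendix: proof of Theorem 2.4

In the example, the center can be contracted and then re-expanded by the exact inverse maps. The probability of this event does not depend on the strength of the contraction.

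**The map.** Let $M=\mathbb T^2\times(\mathbb R/\pi\mathbb Z)$, and view the circle as the projective line. Put
$$B=\begin{pmatrix}2&1\\3&2\end{pmatrix},\qquad R=\begin{pmatrix}1&0\\0&-1\end{pmatrix},$$
so that $RBR=B^{-1}$. Choose smooth odd functions $a,b$ on $\mathbb R/\mathbb Z$ with $(a,b)=(10,0)$ on $[\frac1{10},\frac2{10}]$ and $(a,b)=(0,1)$ at $\frac13$. For $x=(x_1,x_2)\in\mathbb T^2$, let $g_x$ be the projective action of
$$\exp\begin{pmatrix}a(x_2)&-b(x_2)\\b(x_2)&-a(x_2)\end{pmatrix}.$$
Let $A=B^q$, where $q$ is a large multiple of the $B$-period of the point $p=(0,\frac13)$. Define
$$f(x,\theta)=(Ax,g_x\theta).$$

For large $q$, the base dominates the fibers. On the fiber over the fixed point $p$, the map $f$ is the rotation by the angle $1$, which is minimal. By Example 2.7, (Ms) and (Mu) hold.

Since $g_{Rx}=g_x^{-1}$, the map $\iota_1(x,\theta)=(Rx,g_x\theta)$ is an involution. So is the volume-preserving map $\iota(x,\theta)=(ARx,\theta)$. We have $f=\iota\circ\iota_1$, and therefore $\iota f\iota=f^{-1}$. Also, $\sigma(x,\theta)=-\log g_x'(\theta)$.

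**The estimate.** Let $\Gamma_n=\{S_n\sigma\le-20n+\log4\}$. This set is closed, and $20^{-2}>e^{-6}$. It therefore suffices to prove that
$$m\big(f^{-(t+n)}\Gamma_n\big)\ge20^{-2n}\qquad\text{for all }t\ge0.\tag{A.1}$$

Measure segments in the unstable direction of $A$ by the length of their projection on the $x_2$-axis. The map $A$ multiplies this length by $\Xi=(2+\sqrt3)^q$. The volume $m$ is an average of uniform measures on sets $W\times\{\theta_0\}$, where $W$ is an unstable segment of length $4\Xi^{-t}$. Fix one such set.

The map $(x_2,\theta)\mapsto g_x\theta$ has a Lipschitz constant $C_0$ independent of $q$. Along our set, the fiber coordinate $\theta_t$ at time $t$ therefore varies by at most
$$4\sum_{j\ge1}(C_0/\Xi)^j\le\pi/6$$
when $q$ is large. So $\theta_t$ stays at distance at least $\pi/6$ from one of the two points $0$ and $\pi/2$. Suppose that this point is $\pi/2$; in the other case, exchange the signs below. The unit vector $v$ of angle $\theta_t$ then satisfies $|D^nv|\ge e^{10n}/2$, where $D=\operatorname{diag}(e^{10},e^{-10})$.

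Let $U_\pm=\{\pm x_2\in[\frac1{10},\frac2{10}]\}$. On $U_\pm$, the map $g_x$ is the action of $D^{\pm1}$. In any unstable segment of length at least $4$, the complete crossings of $U_+$ make up a fraction at least $1/20$, and the same holds for $U_-$. The image of a complete crossing has length $\Xi/10\ge4$. By induction, a fraction at least $20^{-2n}$ of the points of $W$ lie in $U_+$ at the times $t,\dots,t+n-1$, and in $U_-$ at the following $n$ times.

For these points, the fiber map during the last $n$ steps is the action of $D^{-n}$, applied at the unit vector $w=D^nv/|D^nv|$. Its derivative there is
$$|D^{-n}w|^{-2}=|D^nv|^2\ge e^{20n}/4.$$
Their images at time $t+n$ thus belong to $\Gamma_n$. This proves (A.1), and hence (2.2). ∎
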